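\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\clsp}{\overline{span}}
\DeclareMathOperator{\spn}{span}
\newcommand{\LL}{\mathcal L}
\newcommand{\KK}{\mathcal K}
\newcommand{\FF}{\mathcal F}
\newcommand{\B}{\mathcal B}
\newcommand{\NT}{\mathcal{NT}}
\newcommand{\DR}{\mathcal{DR}}
\newcommand{\FR}{\mathcal{FR}}
\newcommand{\N}{\mathbb N}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[Uniqueness for Nica-Toeplitz algebras]{A short proof of the uniqueness theorem for Nica-Toeplitz algebras of product systems over right LCM semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the uniqueness theorem of Kwa\'sniewski and Larsen for the Nica-Toeplitz algebra of a compactly aligned product system over a right LCM semigroup. Compression to the vacuum summand of the Fock module replaces the analysis of the core and of the conditional expectation associated with it. The proof shows that injectivity and Toeplitz covariance characterize faithful representations even when the left actions are not by compact operators, which answers a question of those authors. It also yields their uniqueness theorems for the Doplicher-Roberts and Fowler-Raeburn algebras.
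\end{abstract}

\maketitle

\section*{Introduction}

A uniqueness theorem tells us when operators satisfying given relations generate a faithful copy of the universal $C^*$-algebra for those relations. For Toeplitz-type algebras such theorems were proved by Laca and Raeburn for quasi-lattice ordered groups \cite{LR}, by Fowler and Raeburn for a single $C^*$-correspondence \cite{FR}, and by Fowler for product systems \cite{F}. Kwa\'sniewski and Larsen \cite[Theorem 2.19]{KL2} extended them to a compactly aligned product system $X$ over a right LCM semigroup $P$, which may have units and need not embed in a group. They assume amenability, and aperiodicity of the fibers over the units. They show that a spatial condition, called (C), is sufficient for a representation of the Nica-Toeplitz algebra $\NT(X)$ to be faithful. They also show that an algebraic condition, injectivity together with Toeplitz covariance, is necessary, and that the two conditions agree when the coefficient algebra $A$ acts by compact operators.

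Their proof translates $X$ into a right-tensor $C^*$-precategory and invokes the uniqueness theorem of \cite{KL1}. That theorem rests on a faithfulness criterion for the core $\clsp\{xy^*:x,y\in X_p,\ p\in P\}$, and on a generalized conditional expectation whose values may lie outside the algebra. The translation also requires a Morita invariance result from \cite{KM} to transport aperiodicity. Fletcher \cite{Fle} gave a direct proof for quasi-lattice orders, again by computing norms in the core and implementing the expectation onto it spatially.

The proof given here uses none of these tools. We compress the Fock representation to the single summand $X_e=A$, the vacuum. The compression $E$ is far from faithful. However, the vacuum is cyclic, so an ideal annihilated by $E$ is annihilated by the Fock representation. It therefore suffices to show that $E$ vanishes on the kernel of the given representation. The only norm we have to estimate is that of an element of $A$, and the estimate comes from the fact that an injective homomorphism of $C^*$-algebras is isometric. Aperiodicity is used once, in $A$ itself. Apart from the constructions needed to state the theorems, we rely only on textbook facts about $C^*$-algebras and Hilbert modules.

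The argument needs only the algebraic condition. Thus that condition is both necessary and sufficient, which settles the problem posed after \cite[Theorem 2.19]{KL2}. For $P=\N$ this equivalence is due to Carlsen, Kwa\'sniewski and Ortega \cite{CKO}. It was also known for compact left actions and, under an additional aperiodicity hypothesis, for subsemigroups of groups \cite[Proposition 2.20]{KL2}. For one-dimensional fibers over submonoids of groups, Laca and Sehnem \cite{LS} have faithfulness criteria of a related kind, which cover cases outside the present hypotheses.

The individual devices have precedents. Detecting faithfulness at the vacuum is familiar when the vacuum projection belongs to the Toeplitz algebra, see \cite{N,LR,KLQ}, and cyclicity of the vacuum state is used for right-angled Artin monoids in \cite{MT}. Cutting down by the complements of range projections is the method of \cite{LR,FR,F}. Our use of aperiodicity follows \cite{Kis,MS,KS}. What we add is the observation that these devices need only be applied at the vacuum, where an approximate unit can stand in for the range projections.

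Section \ref{sec:prelim} contains the definitions and proves two standard lemmas. The uniqueness theorem for $\NT(X)$ is proved in section \ref{sec:NT}. Section \ref{sec:DR}, which is not needed for that theorem, treats the Doplicher-Roberts and Fowler-Raeburn algebras.

\section{Preliminaries}\label{sec:prelim}

Homomorphisms of $C^*$-algebras preserve adjoints. A product of subspaces stands for the closed linear span of the products of their elements.

\subsection{LCM semigroups}
Throughout, $P$ is a \emph{right LCM semigroup}. This means that $P$ is left cancellative, has an identity $e$, and each intersection $qP\cap sP$ is either empty or equal to $rP$ for some $r\in P$, called a right LCM of $q$ and $s$. If $r=qt$ we write $t=q^{-1}r$. The group of units is $P^*$. Right multiples of non-units are non-units, because $qt=e$ gives $qtq=q$ and hence $tq=e$.

\subsection{Product systems and their representations}
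We use the definitions of \cite{F,BLS,KL2}. A \emph{product system} over $P$ is a semigroup $X=\bigsqcup_{p\in P}X_p$ of $C^*$-correspondences over $A=X_e$. Multiplication by elements of $A$ is given by the module actions, and for $p,q\ne e$ multiplication induces an isomorphism $X_p\otimes_AX_q\cong X_{pq}$. We write $d(x)=p$ for $x\in X_p$, and $\phi_p:A\to\LL(X_p)$ for the left action. Note that $X_pX_q=X_{pq}$ whenever $p\neq e$. We do not assume that $X$ is \emph{essential}, meaning that $AX_p=X_p$ for all $p$. This is automatic if there is a unit $h\neq e$, since then $X_h=X_hX_{h^{-1}}X_h=AX_h$ and $X_p=X_hX_{h^{-1}p}$.

For $S\in\KK(X_p)$, define $S\otimes1_t\in\LL(X_{pt})$ by $xy\mapsto(Sx)y$ if $p\ne e$, and as $\phi_t(S)$ if $p=e$, where $\KK(X_e)=A$. We always assume that $X$ is \emph{compactly aligned}: $(S\otimes1_{q^{-1}r})(T\otimes1_{s^{-1}r})\in\KK(X_r)$ whenever $S\in\KK(X_q)$, $T\in\KK(X_s)$ and $qP\cap sP=rP$.

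A \emph{representation} of $X$ is a multiplicative map $\psi$ into a $C^*$-algebra that is linear on fibers and satisfies $\psi(x)^*\psi(y)=\psi(\langle x,y\rangle)$ when $d(x)=d(y)$. It is contractive on fibers, and is called \emph{injective} if $\psi|_A$ is injective. It induces homomorphisms $\psi^{(p)}$ on $\KK(X_p)$ with $\psi^{(p)}(\Theta_{x,y})=\psi(x)\psi(y)^*$. It is \emph{Nica covariant} if, for $S\in\KK(X_q)$ and $T\in\KK(X_s)$,
\begin{equation}\label{eq:Nica}
\psi^{(q)}(S)\psi^{(s)}(T)=
\begin{cases}
\psi^{(r)}\big((S\otimes1_{q^{-1}r})(T\otimes1_{s^{-1}r})\big)&\text{if }qP\cap sP=rP,\\
0&\text{if }qP\cap sP=\emptyset.
\end{cases}
\end{equation}
The algebra $\NT(X)$ is generated by a universal Nica covariant representation $i_X$. We write $\psi_*$ for the homomorphism on $\NT(X)$ with $\psi_*\circ i_X=\psi$.

The \emph{Fock representation} $l$ acts on $\FF(X)=\bigoplus_{p\in P}X_p$ by $l(x)y=xy$, and is Nica covariant. Put $\Lambda:=l_*$. We call $X$ \emph{amenable} if $\Lambda$ is injective; in \cite{KL2} this is called amenability of $\KK_X$.

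If $\psi$ acts on a Hilbert space $H$, let $Q_p$ be the projection onto $\psi(X_p)H=\psi^{(p)}(\KK(X_p))H$. This subspace is invariant under $\psi(A)$, so $Q_p$ commutes with $\psi(A)$. Moreover,
\begin{equation}\label{eq:compact}
\psi(a)Q_p=\psi^{(p)}(\phi_p(a))\qquad\text{if }\phi_p(a)\in\KK(X_p),
\end{equation}
since both sides vanish on $(Q_pH)^\perp$ and send $\psi(x)\xi$ to $\psi(ax)\xi$ for $x\in X_p$, $\xi\in H$.

The next lemma is well known, cf. \cite[Section 5]{F} and \cite[Remark 1.3]{KL2}.

\begin{lem}\label{lem:standard}
Let $\psi:X\to\B(H)$ be a Nica covariant representation.
\begin{itemize}
\item[(i)] The $C^*$-algebra generated by $\psi(X)$ is $\clsp\{\psi(x)\psi(y)^*:x,y\in X\}$.
\item[(ii)] $\psi(X_h)^*\subseteq\overline{\psi(X_{h^{-1}})}$ for $h\in P^*$.
\item[(iii)] For $q,s\neq e$, the product $Q_qQ_s$ is $Q_r$ if $qP\cap sP=rP$, and is $0$ if $qP\cap sP=\emptyset$.
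\end{itemize}
\end{lem}

\begin{proof}
We have $\psi(X_q)^*\psi(X_{qt})\subseteq\overline{\psi(X_t)}$ for all $q,t$. This is clear for $q=e$, and follows from $X_{qt}=X_qX_t$ otherwise.

(i). Since $X_q=\KK(X_q)X_q$ and $X_s=\KK(X_s)X_s$, relation \eqref{eq:Nica} shows that $\psi(X_q)^*\psi(X_s)$ is either zero or contained in
$$
\psi(X_q)^*\psi(X_r)\psi(X_r)^*\psi(X_s)\subseteq\psi(X_{q^{-1}r})\psi(X_{s^{-1}r})^*.
$$
So the closed span in (i) is a $C^*$-algebra. It contains $\psi(X)$ because $X_p=X_pA$.

(ii). Since $X_h=AX_h$, we get $\psi(X_h)^*\subseteq\psi(X_h)^*\psi(X_{hh^{-1}})\subseteq\overline{\psi(X_{h^{-1}})}$.

(iii). Let $S$ and $T$ in \eqref{eq:Nica} run through approximate units and take strong limits. This gives $Q_qQ_s=0$ in the second case and $Q_qQ_s=Q_rQ_qQ_s$ in the first. Finally, $Q_r\le Q_q$ because $X_r=X_qX_{q^{-1}r}$, and likewise $Q_r\leq Q_s$.
\end{proof}

\begin{defn}[{\cite[Definition 2.15]{KL2}}]
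Let $\psi:X\to\B(H)$ be Nica covariant. For a finite, possibly empty, set $F\subseteq P\setminus P^*$ put
$$
J_F:=\clsp\bigcup_{q\in F}\psi^{(q)}(\KK(X_q)),\qquad Q_F^\perp:=\prod_{q\in F}(1-Q_q).
$$
Then $\psi$ is \emph{Toeplitz covariant} if $\psi(A)\cap J_F=\{0\}$ for every such $F$. It satisfies \emph{condition (C)} if the homomorphism $A\ni a\mapsto\psi(a)Q_F^\perp$ is injective for every such $F$.
\end{defn}

Thus $\psi$ is injective and Toeplitz covariant exactly when
\begin{equation}\label{eq:T}
\psi(a)\in J_F\ \Longrightarrow\ a=0\qquad\text{for all $a\in A$ and all finite }F\subseteq P\setminus P^*.
\end{equation}

\subsection{Aperiodicity}
Following \cite{KS}, the Fell bundle $\{X_h\}_{h\in P^*}$ is \emph{aperiodic} if
$$
\inf\{\|aba\|:a\in D^+,\ \|a\|=1\}=0
$$
for every $h\in P^*\setminus\{e\}$, every $b\in X_h$ and every non-zero hereditary $C^*$-subalgebra $D$ of $A$. The condition holds vacuously when $P^*=\{e\}$. We use it through the following Kishimoto-type lemma, cf. \cite{Kis,MS,KS}.

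\begin{lem}\label{lem:cut}
Suppose that $\{X_h\}_{h\in P^*}$ is aperiodic. Let $a_0\in A^+$ have norm one, let $b_1,\dots,b_m\in X$ have degrees in $P^*\setminus\{e\}$, and let $\varepsilon>0$. There is $c\in A^+$ of norm one with $\|ca_0c\|\ge\frac12$ and $\sum_k\|cb_kc\|<\varepsilon$.
\end{lem}

\begin{proof}
For $a\in A^+$ of norm one, let $D(a)\neq\{0\}$ be the hereditary subalgebra generated by $(a-\frac12)_+$, and put $\tilde a:=\max(a,\frac12)$ in the unitization of $A$. If $c\in D(a)^+$ has norm one, then $ca=c\tilde a$. Hence $cac\ge\frac12c^2$ and $c=c\tilde a^{-1}a=a\tilde a^{-1}c$, which gives
$$
\|cac\|\ge\tfrac12\qquad\text{and}\qquad\|cbc\|\le4\|aba\|\quad\text{for all }b\in X.
$$
Choose successively $a_k\in D(a_{k-1})^+$ of norm one with $\|a_kb_ka_k\|<\varepsilon/(4m)$. Then $D(a_0)\supseteq\dots\supseteq D(a_m)$, and any $c\in D(a_m)^+$ of norm one has the required properties.
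\end{proof}

\section{The Nica-Toeplitz algebra}\label{sec:NT}

\subsection{Compression to the vacuum}
Let $V:A\to\FF(X)$ be the inclusion of the summand $X_e$, and regard $A$ as $\KK(X_e)\subseteq\LL(X_e)$. Since $l(x)$ maps $X_s$ into $X_{d(x)s}$, we have $V^*l(a)V=a$ for $a\in A$, and
\begin{equation}\label{eq:vacuum}
V^*l(x)V=0\ \text{ if }d(x)\ne e,\qquad V^*l(x)=0\ \text{ if }d(x)\notin P^*.
\end{equation}
The case to keep in mind below is $B=\NT(X)$, with $N$ spanned by the monomials that involve a non-unit degree. We allow a general $B$ so that the statement also serves in section \ref{sec:DR}.

\begin{prop}\label{prop:vacuum}
Suppose that $\{X_h\}_{h\in P^*}$ is aperiodic. Let $j:X\to B$ be a representation in a $C^*$-algebra, and let $\Phi:B\to\LL(\FF(X))$ be a homomorphism with $\Phi\circ j=l$. Put $E(T):=V^*\Phi(T)V$. Let $N\subseteq B$ be a linear subspace such that
\begin{itemize}
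\item[(a)] $E(n)=0$ and $j(c)nj(c)\in N$ for all $n\in N$ and $c\in A$;
\item[(b)] $Bj(A)$ lies in the closure of $N+\sum_{h\in P^*}j(X_h)$.
\end{itemize}
If $\pi$ is a representation of $B$ satisfying
\begin{equation}\label{eq:distance}
\|a\|\le\|\pi(j(a)+n)\|\qquad\text{for all }a\in A,\ n\in N,
\end{equation}
then $\ker\pi\subseteq\ker\Phi$.
\end{prop}

\begin{proof}
Let $S\in\ker\pi$ and $x\in X$, and put $T:=j(x)^*S^*Sj(x)\in\ker\pi$. We claim that $E(T)=0$. As $x\in X_{d(x)}A$, we have $T\in Bj(A)$. So $a_0:=E(T)$ lies in $A^+$, by (a), (b) and \eqref{eq:vacuum}. If $a_0\neq0$, rescale $S$ so that $\|a_0\|=1$. By (b) there is
$$
T_0=j(a)+\sum_{k=1}^mj(b_k)+n\qquad\text{with}\quad\|T-T_0\|<\tfrac16,
$$
where $a\in A$, $n\in N$ and $d(b_k)\in P^*\setminus\{e\}$. Applying $E$ and $\pi$ gives $\|a_0-a\|<\frac16$ and $\|\pi(T_0)\|<\frac16$. Take $c$ from Lemma \ref{lem:cut} with $\varepsilon=\frac16$. By (a) and \eqref{eq:distance},
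$$
\|cac\|\le\big\|\pi\big(j(cac)+j(c)nj(c)\big)\big\|\le\|\pi(T_0)\|+\sum_{k=1}^m\|cb_kc\|<\tfrac13 .
$$
Hence $\|ca_0c\|<\frac12$, contrary to the choice of $c$. This proves the claim.

Since $E(T)=(\Phi(S)l(x)V)^*(\Phi(S)l(x)V)$, we conclude that $\Phi(S)(xa)=0$ for all $x\in X$ and $a\in A$. These vectors span a dense subspace of $\FF(X)$, so $\Phi(S)=0$.
\end{proof}

\subsection{The uniqueness theorem}
Put
$$
N_X:=\spn\{i_X(x)i_X(y)^*:d(x)\notin P^*\text{ or }d(y)\notin P^*\}\subseteq\NT(X).
$$

\begin{lem}\label{lem:distance}
If a Nica covariant representation $\psi$ is injective and Toeplitz covariant, then $\|a\|\le\|\psi(a)+\psi_*(n)\|$ for all $a\in A$ and $n\in N_X$.
\end{lem}

\begin{proof}
Write $n$ as a finite sum of terms $i_X(x)i_X(y)^*$ as above, and let $F$ be the set of non-unit degrees that occur. For each non-empty $F'\subseteq F$ with $\bigcap_{q\in F'}qP\neq\emptyset$, add to $F$ one generator of this principal right ideal. The enlarged set $F$ is finite and consists of non-units. Any two of its elements with a common right multiple have a right LCM in $F$.

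By \eqref{eq:Nica}, $J_F$ is then a $C^*$-algebra, and it is an ideal in $C:=C^*(\psi(A)\cup J_F)$. By \eqref{eq:T}, the homomorphism $A\to C/J_F$ induced by $\psi$ is injective, hence isometric. Let $(u_\lambda)$ be an approximate unit of $J_F$ and put $v_\lambda:=1-u_\lambda$. If $d(x)\in F$, then $\psi(x)\psi(x)^*\in J_F$, so $v_\lambda\psi(x)\to0$ in norm. Therefore $v_\lambda\psi_*(n)v_\lambda\to0$. Since $v_\lambda\psi(a)v_\lambda\in\psi(a)+J_F$, we obtain
$$
\|a\|\le\|v_\lambda\psi(a)v_\lambda\|\le\|\psi(a)+\psi_*(n)\|+\|v_\lambda\psi_*(n)v_\lambda\|,
$$
and the assertion follows in the limit.
\end{proof}

\begin{thm}[Uniqueness Theorem for $\NT(X)$]\label{thm:NT}
Let $X$ be a compactly aligned product system over a right LCM semigroup $P$, and assume that $P^*$ is trivial or that $\{X_h\}_{h\in P^*}$ is aperiodic. For a Nica covariant representation $\psi:X\to\B(H)$, the statements
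\begin{itemize}
\item[(i)] $\psi$ satisfies condition (C),
\item[(ii)] $\ker\psi_*\subseteq\ker\Lambda$,
\item[(iii)] $\psi$ is injective and Toeplitz covariant
\end{itemize}
are related by (i)$\Rightarrow$(ii)$\Leftrightarrow$(iii). They are all equivalent if $\phi_p(A)\subseteq\KK(X_p)$ for each $p\in P$. If $X$ is amenable, then (ii) holds if and only if $\psi_*$ is an isomorphism of $\NT(X)$ onto $\clsp\{\psi(x)\psi(y)^*:x,y\in X\}$.
\end{thm}

\begin{proof}
(iii)$\Rightarrow$(ii). Apply Proposition \ref{prop:vacuum} with $B=\NT(X)$, $j=i_X$, $\Phi=\Lambda$, $N=N_X$ and $\pi=\psi_*$. Condition (a) follows from \eqref{eq:vacuum} and the definition of $N_X$. Condition (b) follows from parts (i) and (ii) of Lemma \ref{lem:standard}, applied to $i_X$ with $\NT(X)$ faithfully represented. Inequality \eqref{eq:distance} is Lemma \ref{lem:distance}.

(ii)$\Rightarrow$(iii). Write $\Lambda=\rho\circ\psi_*$ for a homomorphism $\rho$ on the range of $\psi_*$. The contraction $V^*\rho(\cdot)V$ sends $\psi(a)$ to $a$, and it vanishes on $J_F$ by \eqref{eq:vacuum}. This gives \eqref{eq:T}.

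(i)$\Rightarrow$(iii). The factors of $Q_F^\perp$ commute by Lemma \ref{lem:standard}(iii), so $J_FQ_F^\perp=\{0\}$. Hence (C) implies \eqref{eq:T}.

(iii)$\Rightarrow$(i) for compact left actions. Expand the product $Q_F^\perp$. By Lemma \ref{lem:standard}(iii) and \eqref{eq:compact}, there is a finite set $F'$ of non-units with $\psi(a)Q_F^\perp\in\psi(a)+J_{F'}$. If $\psi(a)Q_F^\perp=0$, then $\psi(a)\in J_{F'}$, and $a=0$ by \eqref{eq:T}.

The last assertion follows from $\ker\Lambda=\{0\}$ and Lemma \ref{lem:standard}(i).
\end{proof}

For amenable $X$, Theorem \ref{thm:NT} is \cite[Theorem 2.19]{KL2} together with the implication (iii)$\Rightarrow$(ii) that was left open there.

\section{The Doplicher-Roberts and Fowler-Raeburn algebras}\label{sec:DR}

\subsection{The algebras and their representations}
We recall the constructions from \cite[Section 2]{KL2}. For $x\in X_p$ define $t_x:X_e\to X_p$ by $t_x(a)=xa$; these are exactly the elements of $\KK(X_e,X_p)$. Put
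$$
\LL_X(p,q):=
\begin{cases}
\KK(X_q,X_p)&\text{if }P^*=\{e\}\text{ and }e\in\{p,q\},\\
\LL(X_q,X_p)&\text{otherwise}.
\end{cases}
$$
For $S\in\LL_X(p,q)$, define $S\otimes1_s\in\LL_X(ps,qs)$ by $xy\mapsto(Sx)y$ if $X_{qs}=X_qX_s$. In the remaining case $X$ is not essential, so $P^*=\{e\}$, $q=e$ and $S=t_x$ for some $x$. We then put $(t_x\otimes1_s)y:=xy$. The maps $\otimes1_s$ preserve adjoints and composition. We write $1_q$ for the identity operator on $X_q$.

\begin{rem}
In \cite{KL2}, compact operators are used whenever $e\in\{p,q\}$. This agrees with the definition above if $P^*=\{e\}$ or $A$ is unital. Otherwise that smaller family is not stable under tensoring, because $1_h\otimes1_{h^{-1}}=1_e$ is not compact. In that case we have used the enlargement described in \cite[Remark 2.3]{KL2}.
\end{rem}

A \emph{Nica covariant representation} of $\LL_X$ is a family $\Psi$ of linear maps from the spaces $\LL_X(p,q)$ into one $C^*$-algebra, which preserves adjoints and satisfies
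\begin{equation}\label{eq:NicaL}
\Psi(S)\Psi(T)=
\begin{cases}
\Psi\big((S\otimes1_{q^{-1}r})(T\otimes1_{s^{-1}r})\big)&\text{if }qP\cap sP=rP,\\
0&\text{if }qP\cap sP=\emptyset
\end{cases}
\end{equation}
for $S\in\LL_X(p,q)$ and $T\in\LL_X(s,t)$. The \emph{Doplicher-Roberts algebra} $\DR(\NT(X))$ is generated by a universal such representation $i_\LL$. By \eqref{eq:NicaL} it is the closed span of the elements $i_\LL(S)$, and $j(x):=i_\LL(t_x)$ is a Nica covariant representation of $X$. The \emph{Fowler-Raeburn algebra} $\FR(X)$ is the $C^*$-subalgebra generated by $B_P\cdot j_*(\NT(X))$, where $B_P$ is generated in the unitization by $1$ and the projections $i_\LL(1_p)$, $p\neq e$.

The Fock representation $\overline\Lambda:\DR(\NT(X))\to\LL(\FF(X))$ lets $i_\LL(S)$, for $S\in\LL_X(p,q)$, act as $S\otimes1_s$ on each summand $X_{qs}$ and as zero on the other summands. Thus $\overline\Lambda\circ j=l$. One calls $\LL_X$ \emph{amenable} if $\overline\Lambda$ is injective.

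Let $\psi:X\to\B(H)$ be Nica covariant. The unitaries $X_q\otimes_AH\to Q_qH$ given by $x\otimes\xi\mapsto\psi(x)\xi$ turn $S\otimes1_H$, for $S\in\LL_X(p,q)$, into an operator $\Psi(S)$ on $H$ determined by
$$
\Psi(S)=Q_p\Psi(S)Q_q,\qquad\Psi(S)\psi(x)=\psi(Sx)\quad\text{for }x\in X_q .
$$
The map $\Psi$ preserves adjoints and composition. Also $\Psi(t_x)=\psi(x)$, and $\Psi(1_q)=Q_q$ for $q\ne e$. We include a direct proof of the following fact from \cite[Lemma 2.14]{KL2}.

\begin{lem}\label{lem:extension}
$\Psi$ is Nica covariant. Hence there is a representation $\overline{\psi}_*$ of $\DR(\NT(X))$ with $\overline{\psi}_*\circ i_\LL=\Psi$, and $\overline\psi_*\circ j_*=\psi_*$.
\end{lem}

\begin{proof}
For $S\in\LL_X(p,q)$ and $s\in P$ we have $\Psi(S)Q_{qs}=\Psi(S\otimes1_s)$. Indeed, both sides vanish on $(Q_{qs}H)^\perp$ and send $\psi(z)\xi$ to $\psi((S\otimes1_s)z)\xi$ for $z\in X_{qs}$. Taking adjoints, we also get $Q_{ps}\Psi(S)=\Psi(S\otimes1_s)$.

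Next, $Q_qQ_s$ equals $Q_qQ_rQ_s$ if $qP\cap sP=rP$, and is zero if $qP\cap sP=\emptyset$. For $q,s\ne e$ this follows from Lemma \ref{lem:standard}(iii). If $q=e$, then $r=sh$ for a unit $h$, and $Q_r=Q_s$ because either $h=e$ or $X$ is essential. The case $s=e$ is symmetric. So for $T\in\LL_X(s,t)$, the product $\Psi(S)\Psi(T)=\Psi(S)Q_qQ_s\Psi(T)$ is zero if $qP\cap sP=\emptyset$, and otherwise equals
$$
\Psi(S)Q_r\Psi(T)=\Psi(S\otimes1_{q^{-1}r})\Psi(T\otimes1_{s^{-1}r}).
$$
This is \eqref{eq:NicaL}.
\end{proof}

\subsection{The uniqueness theorem}
For amenable $\LL_X$, the next result gives the faithfulness criteria of \cite[Theorems 2.21 and 2.31]{KL2}.

\begin{thm}[Uniqueness Theorem for $\DR(\NT(X))$ and $\FR(X)$]\label{thm:DR}
Let $X$ be a compactly aligned product system over a right LCM semigroup $P$, and assume that $P^*$ is trivial or that $\{X_h\}_{h\in P^*}$ is aperiodic. For a Nica covariant representation $\psi:X\to\B(H)$, these statements are equivalent:
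\begin{itemize}
\item[(i)] $\psi$ satisfies condition (C);
\item[(ii)] $\ker\overline\psi_*\subseteq\ker\overline\Lambda$;
\item[(iii)] $\FR(X)\cap\ker\overline\psi_*\subseteq\ker\overline\Lambda$.
\end{itemize}
In particular, if $\LL_X$ is amenable, then (C) is equivalent to faithfulness of $\overline\psi_*$, and also to faithfulness of its restriction to $\FR(X)$.
\end{thm}

\begin{proof}
(i)$\Rightarrow$(ii). We apply Proposition \ref{prop:vacuum} with $B=\DR(\NT(X))$, $\Phi=\overline\Lambda$ and $\pi=\overline\psi_*$. Let $N$ be the span of the elements $i_\LL(S)$, where $S\in\LL_X(p,q)$ and $p$ or $q$ is a non-unit. We have $\overline\Lambda(i_\LL(S))V=0$ if $q\notin P^*$, and $V^*\overline\Lambda(i_\LL(S))=0$ if $p\notin P^*$. By \eqref{eq:NicaL}, each space $i_\LL(\LL_X(p,q))$ is a $j(A)$-bimodule. This gives (a). If $p,q\in P^*$ and $c\in A$, then \eqref{eq:NicaL} with $r=e$ gives
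$$
i_\LL(S)j(c)=j\big((S\otimes1_{q^{-1}})c\big)\in j(X_{pq^{-1}}),
$$
and (b) follows.

Given $n\in N$, let $F$ be the finite set of non-unit degrees occurring in an expression for $n$. Then $Q_F^\perp\pi(n)Q_F^\perp=0$. By (C), the homomorphism $a\mapsto\psi(a)Q_F^\perp$ is isometric, so
$$
\|a\|=\|Q_F^\perp\pi(j(a)+n)Q_F^\perp\|\le\|\pi(j(a)+n)\|.
$$
This is \eqref{eq:distance}.

(ii)$\Rightarrow$(iii) is trivial.

(iii)$\Rightarrow$(i). The element $R:=\big(\prod_{q\in F}(1-i_\LL(1_q))\big)j(a)$ lies in $\FR(X)$, and it satisfies $\overline\psi_*(R)=\psi(a)Q_F^\perp$ and $V^*\overline\Lambda(R)V=a$. So $\psi(a)Q_F^\perp=0$ forces $a=0$.
\end{proof}

\begin{rem}
The other assertions of \cite[Theorem 2.21]{KL2} concern the restriction of $\overline\psi_*$ to $\NT(X)$ and its range. Taking $\psi_*$ faithful in the identity $\overline\psi_*\circ j_*=\psi_*$ shows that $j_*$ is an embedding, and the same identity says that $\overline\psi_*$ restricts to $\psi_*$.

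The range of $\overline\psi_*$ is the closed span of the spaces $\Psi(\LL_X(p,q))$. In the first case of the definition of $\LL_X(p,q)$, this space is $\psi(X_p)$ or $\psi(X_q)^*$. In the second case, for injective $\psi$, it is
$$
\{T\in Q_p\B(H)Q_q:\ T\psi(X_q)\subseteq\psi(X_p),\ T^*\psi(X_p)\subseteq\psi(X_q)\}.
$$
Indeed, for such $T$ the formulas $\psi(Sx)=T\psi(x)$ and $\psi(S'y)=T^*\psi(y)$ define maps with $\langle Sx,y\rangle=\langle x,S'y\rangle$. Hence $S$ is adjointable and $T=\Psi(S)$. The other inclusion is clear.
\end{rem}

\end{document}
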